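\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\oY}{\overline Y}
\newcommand{\oX}{\overline X}

\begin{document}

\title[Explicit tame distillation]{Explicit tame distillation and desingularization by $p$-alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
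We give a short proof of Temkin's theorem on desingularization of schemes and morphisms by alterations whose degrees involve only non-invertible primes. The alteration that removes wild ramification is constructed explicitly: one changes the constant term of a polynomial, and Lagrange interpolation shows that the inertia has become tame. This replaces the ramification theory of general valued fields and Riemann--Zariski spaces. The tame quotients that remain are quotients of curves. Two blow ups due to Abramovich and de Jong handle them, so Gabber's modification theorem is not needed either.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{The theorems of de Jong and Gabber}
De Jong proved that every variety has a regular alteration \cite{dJ}. Gabber showed that its degree can be kept prime to a given invertible prime $l$, and Illusie and Temkin extended this to morphisms of finite type \cite[Theorem~3.5]{X}. The idea is to divide a Galois alteration by an $l$-Sylow subgroup. This subgroup acts tamely, and tame quotients can be resolved by Gabber's modification theorem \cite{VIII,X}.

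\subsubsection{Temkin's theorem}
In \cite[Theorem~4.3.1]{Tem} Temkin avoided all invertible primes at once. In place of Sylow subgroups he used \emph{tame distillation}: a Galois cover becomes tame after an alteration of the base whose degree involves only residue characteristics. His proof starts from Pank's theorem on henselian valued fields. It continues with decompletion and induction on the height, and globalizes by means of open tame loci in Riemann--Zariski spaces. The result is then inserted into the proofs of \cite[Theorems~3.4 and~3.5]{X}.

\subsubsection{Other work}
Bergh and Rydh reproved Gabber's theorem for varieties by destackification \cite{BR}. Perry and Schreieder secure the tameness needed for a Jung-type argument when the characteristic is large \cite{PS}. We do not know of an earlier proof of Temkin's theorem by a route other than his.

\subsection{Main results}

\subsubsection{The main theorem}
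We reprove \cite[Theorem~4.3.1]{Tem}, including its assertions on log smooth models, non-separated schemes and separability. This is Theorem~\ref{mainth}, and the terminology is fixed in \S\ref{termsec}. Here is its absolute part for integral schemes. We write $\cha(S)$ for the set of positive residue characteristics of $S$.

\begin{theor}
Let $X\to S$ be a dominant morphism of finite type between integral noetherian quasi-excellent schemes, and let $Z\subsetneq X$ be closed. Assume that $S$ is universally $\cP$-resolvable for a set of primes $\cP\supseteq\cha(S)$. Then there is a projective $\cP$-alteration $X'\to X$ such that $X'$ is integral and regular and the preimage of $Z$ is a simple normal crossings divisor. It can be chosen separable if $S$ is the spectrum of a perfect field.
\end{theor}

\begin{rem}
The applications over threefolds, \cite[Theorems~1.2.5 and~1.2.9]{Tem}, follow from the main theorem and \cite{CP} by the few lines in \cite[\S4.3]{Tem}, which are unchanged. We do not reprove the results of \cite{Tem} on valued fields, and we prove distillation only in the form that the main theorem requires.
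\end{rem}

\subsection{The method}

\subsubsection{Distillation}
For a finite group $G$, the elements of $\mathbf F_p[G]$ of augmentation $1$ form a $G$-set of $p$-power size on which no element of order $p$ has a fixed point. Given a $G$-Galois extension $L/K$, realize this set as the roots of a polynomial $F\in K[T]$, and adjoin a root $\theta$ of $F-a$. If $a$ is divisible enough, the Lagrange interpolation polynomials of the roots of $F$ take integral values at $\theta$. These values add up to $1$ and are permuted like the roots, which rules out wild inertia. If $a$ also has a suitable pole, then $F-a$ is irreducible.

Tameness survives further base change, so affine charts can be treated one after another. After one modification every chart leaves room for a pole, unless the base is essentially a trait. That case has a short classical proof. All this takes up Section~\ref{distsec}.

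\subsubsection{Quotients and induction}
In Section~\ref{quotsec} we resolve tame quotients of semistable curves. Such a quotient is log smooth once the inertia acts trivially on the fibers of the sheaf of log differentials. This is arranged by blowing up the nodes and then the base ideal of the invariant log vector fields. Section~\ref{desingsec} gives the induction on the relative dimension in full.

We quote stable modification of curves, flattening, Bertini's theorems, the facts of log geometry listed in \S\ref{quoted}, and textbook Galois cohomology. No result of \cite{Tem} or \cite{X} is used.

\subsubsection{Sources of the ideas}
Fibering by curves is de Jong's idea, passing to a tame quotient is Gabber's, and the notion of distillation is Temkin's. The reductions in Section~\ref{desingsec} follow \cite{X}. Lemma~\ref{traitlem} is the argument for Pank's theorem from \cite{KPR}, specialized to a discrete valuation. Detecting tameness by a partition of unity is a variant of the classical trace criterion, see \cite{CEPT}. The two blow ups of Section~\ref{quotsec} are those of \cite[\S1.4]{AdJ}. We define the second through vector fields, so that no gluing is needed and the construction works over any regular base. What we believe to be new is Lemma~\ref{keylem} and the resulting proof of distillation.

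\subsubsection{Conventions}
All schemes are noetherian and quasi-excellent, so normalizations are finite. A projective morphism is a proper morphism with a relatively ample invertible sheaf. We fix a set of primes $\cP$. A \emph{$\cP$-number} is a product of primes from $\cP$. A \emph{$\cP$-extension} of fields, or a \emph{$\cP$-alteration} of integral schemes, is one whose degree is a $\cP$-number.

\section{Tame distillation}\label{distsec}

\subsection{Tame extensions}

\subsubsection{Tame actions}
Let a finite group $G$ act on a scheme. The \emph{inertia group} $G_x$ of a point $x$ consists of the elements that fix $x$ and act trivially on $k(x)$. The action is \emph{tame} if $|G_x|$ is invertible in $k(x)$ for all $x$. A $G$-scheme that maps equivariantly to a tame one is tame.

\subsubsection{Tameness over a scheme}
Let $L/K$ be a finite Galois extension with group $G$. Let $Y$ be an integral scheme whose function field $K'$ is finite over $K$. Write $Y_L$ for the normalization of $Y$ in $L\otimes_KK'$. We say that $L$ is \emph{tame over $Y$} if $G$ acts tamely on $Y_L$. This property is local on $Y$ and passes to any alteration of $Y$. Since $G$ permutes the components of $Y_L$ transitively, it is equivalent to tameness of the Galois extension $LK'/K'$ over $Y$.

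\subsection{Two local constructions}
Throughout this subsection $L/K$ is a finite Galois extension with group $G$. Discrete valuations have value group $\bZ$.

\begin{lem}\label{keylem}
Let $A$ be a domain with fraction field $K$ and $\cha(\Spec A)\subseteq\cP$. Let $w$ be a discrete valuation of $K$ that takes a negative value on $A$. Then there is a separable $\cP$-extension $K'/K$, totally ramified at $w$, such that $L$ is tame over the normalization of $\Spec A$ in $K'$.
\end{lem}

\begin{proof}
Let $n$ be the product of the primes in $\cP$ that divide $|G|$, and consider the $G$-set
\[
\Sigma=\Big\{\sigma\colon G\to\bZ/n\bZ\ \Big|\ \sum_{g\in G}\sigma(g)=1\Big\}.
\]
Its size $N=n^{|G|-1}$ is a $\cP$-number. An element $g$ of prime order $p\in\cP$ fixes no $\sigma\in\Sigma$. Indeed, a fixed $\sigma$ is constant on the cosets of $\langle g\rangle$, so its sum is divisible by $p$, while $p\mid n$.

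The equivariant maps $\Sigma\to L$ form an \'etale $K$-algebra of degree $N$. As $K$ is infinite, this algebra has a generator $\alpha$. Its values $\alpha_\sigma\in L$ are distinct and satisfy $g\alpha_\sigma=\alpha_{g\sigma}$. After scaling $\alpha$, the polynomial $F=\prod_\sigma(T-\alpha_\sigma)$ lies in $A[T]$. The Lagrange polynomials
\[
\ell_\sigma=\prod_{\tau\ne\sigma}\frac{T-\alpha_\tau}{\alpha_\sigma-\alpha_\tau}\in L[T]
\]
satisfy
\[
\sum_\sigma\ell_\sigma=1,\qquad g\ell_\sigma=\ell_{g\sigma},\qquad \ell_\sigma^2-\ell_\sigma=Fh_\sigma\quad\text{with }h_\sigma\in L[T].
\]
Choose $0\ne\delta\in A$ such that the coefficients of all $\delta h_\sigma$ are integral over $A$.

The monoid $w(A\setminus0)$ generates the group $\bZ$, so it maps onto the finite group $\bZ/N\bZ$. It also contains a negative number. Hence there are elements $a\in\delta A$ with $w(a)\equiv1\pmod N$ and $w(a)$ as negative as we please. For such an $a$, the Newton polygon of $F-a$ is a single segment of width $N$ and height $|w(a)|$. Thus $F-a$ is irreducible, and a root $\theta$ generates an extension $K'/K$ of degree $N$ that is totally ramified at $w$. It is separable because $(F-a)'=F'\neq0$.

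Put $e_\sigma=\ell_\sigma(\theta)\in L\otimes_KK'$. Since $\theta$ is integral over $A$, so is
\[
e_\sigma^2-e_\sigma=a\,h_\sigma(\theta),
\]
and therefore so is $e_\sigma$. If the action on the normalization of $\Spec A$ in $L\otimes_KK'$ is not tame, then some point $y$, of residue characteristic $p\in\cP$, has an inertia element $g$ of order $p$. The function $\sigma\mapsto e_\sigma(y)\in k(y)$ is constant on the orbits of $g$, and all these orbits have size $p$. Hence $1=\sum_\sigma e_\sigma(y)=0$, a contradiction.
\end{proof}

\begin{lem}\label{traitlem}
Let $\cO\subset K$ be a discrete valuation ring of $K$ with residue characteristic $p>0$. Then there is a separable extension $K'/K$ of $p$-power degree such that $L$ is tame over the normalization of $\Spec\cO$ in $K'$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the absolute Galois group of the completion $\widehat K$, and let $R$ be its wild inertia group. The group $\Gamma/R$ is an extension of the Galois group of a field of characteristic $p$ by a group of order prime to $p$. So it has $p$-cohomological dimension at most one, and the pro-$p$ group $R$ has a closed complement $\Gamma_0$ in $\Gamma$ \cite[II.2.2, I.3.3 and I.3.4]{Serre}.

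Let $\Delta\subseteq\Gamma$ be the open normal subgroup fixing $L$. The subgroup $(R\cap\Delta)\Gamma_0$ has $p$-power index $[R:R\cap\Delta]$ in $\Gamma$. Its fixed field $E$ has wild inertia group $R\cap\Delta$, so $LE/E$ is tamely ramified. By Krasner's lemma, $E=K'\otimes_K\widehat K$ for a separable extension $K'/K$. The valuation extends uniquely to $K'$, with completion $E$, so $K'$ is as required.
\end{proof}

\subsection{The distillation theorem}

\begin{theor}\label{distth}
Let $Y$ be an integral scheme with function field $K$ and $\cha(Y)\subseteq\cP$, and let $L/K$ be a finite Galois extension. Then $L$ is tame over some integral, separable, projective $\cP$-alteration $Y_1$ of $Y$.

If $K$ is finitely generated and transcendental over a subfield $k$ that is separably closed in $K$, one can arrange that $k$ is separably closed in $k(Y_1)$.
\end{theor}

\begin{proof}
We may assume that $Y$ is normal, so that its local rings are intersections of discrete valuation rings of $K$. If $K$ has at most one discrete valuation, every local ring of $Y$ is either $K$ or the ring of that valuation. Then $L$ is already tame over $Y$, or Lemma~\ref{traitlem} applies.

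Otherwise choose distinct discrete valuations $w_0,w_\infty$ and an element $c\in K$ with $w_0(c)>0>w_\infty(c)$. Replace $Y$ by the closure of the graph of $c$ in $\bP^1_Y$. Now $Y$ is covered by affine opens $U_1,\dots,U_s$, on each of which $c$ or $c^{-1}$ is regular. Define fields $K=K_0\subseteq\dots\subseteq K_s$ as follows. To get $K_i$, apply Lemma~\ref{keylem} to $LK_{i-1}/K_{i-1}$, the normalization of $U_i$ in $K_{i-1}$, and an extension of $w_\infty$ or $w_0$, respectively. Let $Y_1$ be the normalization of $Y$ in $K_s$. Then $L$ is tame over the preimage of every $U_i$, and hence over $Y_1$.

For the last assertion, take $c$ transcendental over $k$, and take $w_0,w_\infty$ trivial on $k$. Each $K_i/K_{i-1}$ is then totally ramified at a valuation trivial on $k$. Separable extensions of $k$ are unramified at such a valuation, so no new separable constants appear.
\end{proof}

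\section{Tame quotients of semistable curves}\label{quotsec}

\subsection{Log geometry}

\subsubsection{Pairs}
For a nowhere dense closed subset $B\subset C$, the \emph{pair} $(C,B)$ is the log scheme given by the \'etale sheaf $\cM$ of functions invertible off $B$. It is a \emph{regular pair} if $C$ is regular and $B$ is a simple normal crossings (snc) divisor. If a log scheme $T$ has a chart by a free monoid $P$, and $Q\supseteq P$ is a fine saturated (fs) monoid, we put $T_Q=T\times_{\Spec\bZ[P]}\Spec\bZ[Q]$.

\subsubsection{Quoted results}\label{quoted}
We use the following standard facts on fs log schemes.

\begin{itemize}
\item[(L1)] If the torsion of $Q^\gp/P^\gp$ has order invertible on $T$, then $T_Q\to T$ is log smooth, with sheaf of log differentials $\cO\otimes(Q^\gp/P^\gp)$. It is log \'etale if, moreover, $Q^\gp/P^\gp$ is finite. Conversely, a log \'etale $T$-scheme is, \'etale locally, strict and \'etale over a $T_Q$ of the latter kind. A morphism between log smooth schemes over a common base is log \'etale wherever it induces an isomorphism on log differentials. See \cite[3.5, 3.12]{K1}.
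\item[(L2)] A log scheme that is log smooth over a regular pair is log regular. A log regular scheme is normal, and it is the pair defined by the locus where its log structure is non-trivial. Its log blow ups are the normalized blow ups of the corresponding ideals. See \cite[4.1, 8.2, 11.6]{K2} and \cite[2.6, 4.3]{Niz}.
\item[(L3)] (Toroidal resolution.) A log regular pair $(C,B)$ has a projective log \'etale modification by a regular pair whose boundary is the preimage of $B$. See \cite[5.10]{Niz} and \cite[3.4.9]{VIII}.
\item[(L4)] (Abhyankar's lemma.) Let $(Y,V)$ be a regular pair. The normalization of $Y$ in a finite \'etale cover of $Y\setminus V$ that is tamely ramified at the generic points of $V$ is log \'etale over $(Y,V)$, with boundary the preimage of $V$. See \cite[Theorem~3.3]{Moc}.
\end{itemize}

The next lemma allows us to enlarge boundaries freely, as in \cite{X}.

\begin{lem}\label{droplem}
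Let $f\colon(X,Z)\to(S,W)$ be a log smooth morphism of regular pairs. If $Z_0\supseteq f^{-1}(W)$ is a union of components of $Z$, then $(X,Z_0)\to(S,W)$ is log smooth.
\end{lem}

\begin{proof}
Locally, $\cM_Z$ is obtained from $\cM_{Z_0}$ by freely adjoining equations $z_i$ of the other components. Consider a strict square-zero thickening $T_0\subset T$ over $(S,W)$ and an $(S,W)$-morphism $T_0\to(X,Z_0)$. Locally, lift the pullbacks of the $z_i$ to $T$ and adjoin them freely to the log structures. This gives a strict thickening $T_0^+\subset T^+$ and a morphism $T_0^+\to(X,Z)$, which extends locally to $T^+$. The extension takes $\cM_{Z_0}$ into $\cM_T\subseteq\cM_{T^+}$, because this can be checked modulo units, and hence on $T_0$. So the lifting criterion holds.
\end{proof}

\subsection{A criterion for log smooth quotients}

\subsubsection{Tame $G$-curves}
Fix a regular pair $(Y,V)$ and a finite group $G$. A \emph{tame $G$-curve} is a pair $(C,B)$, projective and log smooth over $(Y,V)$, whose sheaf $\Omega$ of relative log differentials is invertible, together with a tame action of $G$ over $Y$ that preserves $B$ and is free off $B$. The quotient $C/G$ then exists and is projective over $Y$.

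Let $x$ be a geometric point of $C$. Put $H=G_x$, and let $\cO$ be the strict henselization at $x$. The strict henselization of $C/G$ at the image of $x$ is $\cO^H$. The group $H$ acts on the line $\Omega(x)$ by a character $\chi_x$. Roots of unity of invertible order lift uniquely to $\cO$ and are fixed by $H$. Working \'etale locally on $Y$, we assume that those we need lie in $\cO_Y$.

\subsubsection{Equivariant charts}\label{chartsec}
Suppose that an \'etale neighborhood of $x$ is log \'etale over $T$, and that $T$ has a chart by a free monoid $P$ whose image in $\cO$ is $H$-invariant. Choose a strict \'etale morphism to $T_Q$ as in (L1), and let $n=[Q^\gp:P^\gp]$. For $q\in Q$ and $g\in H$, the $n$-th power of $g(q)/q\in\cM_x^\gp$ is $1$. Since $\cM_x^\gp/\cO^\times$ is torsion free,
\[
g(q)=\psi_q(g)\,q
\]
for a character $\psi_q\colon H\to\mu_n$. The map $q\mapsto\psi_q$ is a homomorphism that is trivial on $P$.

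\begin{lem}\label{quotlem}
If $(C,B)$ is a tame $G$-curve with $\chi_x=1$ for all $x$, then $(C/G,B/G)$ is log smooth over $(Y,V)$.
\end{lem}

\begin{proof}
Choose $s\in\cM_x$ such that $\dlog s$ spans $\Omega(x)$, and put $z=\prod_{g\in H}g(s)$. Then $z$ is invariant, and $\dlog z=|H|\dlog s$ spans $\Omega(x)$. So $z$ defines, near $x$, an invariant log \'etale morphism to $T=Y\times\bA^1$, whose boundary is taken to be $(V\times\bA^1)\cup(Y\times0)$. By \S\ref{chartsec}, $\cO$ is equivariantly a strict henselization of some $T_Q$, on which $H$ acts through the characters $\psi_q$.

As $|H|$ is invertible, $T_Q/H=T_{Q_0}$, where $Q_0=\{q\in Q\mid\psi_q=1\}$. Thus $C/G$ and $T_{Q_0}$ are \'etale locally isomorphic over $Y$. Their boundaries correspond because $Q_0$ contains a power of each element of $Q$. Since $P\subseteq Q_0\subseteq Q$, the morphism $T_{Q_0}\to T$ is log \'etale, and the lemma follows from (L2).
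\end{proof}

\subsection{Torification}

\begin{lem}\label{torlem}
Let $(C,B)$ be a tame $G$-curve. Assume that whenever $\chi_x\ne1$, the line $\Omega(x)$ is spanned by the differential of a function. Then there is an equivariant projective modification $C'\to C$ such that $C'$, with the preimage of $B$, is a tame $G$-curve all of whose characters $\chi_{x'}$ are trivial.
\end{lem}

\begin{proof}
Let $\pi\colon C\to C/G$ be the projection and let $\Theta=\Omega^{-1}$. Define a $G$-stable ideal $\cI$ by requiring that $\cI\Theta$ be the image of $\pi^*\big((\pi_*\Theta)^G\big)\to\Theta$. We take for $C'$ the normalized blow up of $\cI$.

Fix $x$ and put $\chi=\chi_x$. Averaging gives a generator of $\Theta\otimes\cO$ of character $\chi^{-1}$. Hence $\cI\cO$ is generated by the elements of $\cO$ of character $\chi$. If $\chi=1$, in particular if $x\notin B$, then $\cI\cO=\cO$ and there is nothing to check over $x$.

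Suppose that $\chi\neq1$, and let $dz$ span $\Omega(x)$. Replacing $z$ by its $\chi$-component does not change $dz\in\Omega(x)$. So we may assume that $z$ has character $\chi$, and then $z(x)=0$. Near $x$, the function $z$ defines a log \'etale morphism to $(Y\times\bA^1,V\times\bA^1)$. By \S\ref{chartsec}, $\cO$ is equivariantly a strict henselization of $Y_Q\times\bA^1$, with $Y_Q\to Y$ log \'etale. The $\chi$-eigenspace of $\cO$ is spanned over $\cO^H$ by the monomials $qz^i$ of character $\chi$. Therefore
\[
\cI\cO=(z,q_1,\dots,q_r),\qquad q_j\in Q,\quad\psi_{q_j}=\chi .
\]
Here $r\ge1$, since $\cI$ is trivial off $B$ while $\{z=0\}$ is not contained in $B$.

By (L2), the normalized blow up of this ideal has two kinds of charts.
\begin{itemize}
\item Where $q_j$ generates, the chart is $Y_{Q_j}\times\bA^1$ with coordinate $z/q_j$. Here $Q_j$ is the saturation of the monoid generated by $Q$ and the $q_i/q_j$. The preimage of $B$ is the boundary of $Y_{Q_j}$ times $\bA^1$.
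\item Where $z$ generates, the chart is $Y_R$. Here $R\subseteq Q^\gp\times z^\bZ$ is the saturation of the monoid generated by $Q$, $z$ and the $q_i/z$. Since $z$ divides $q_1$, the preimage of $B$ is the whole boundary of $Y_R$.
\end{itemize}
By (L1), these charts are log smooth over $(Y,V)$. Their sheaves of log differentials are generated by $d(z/q_j)$ and $\dlog z$, respectively. Both forms are $H$-invariant, and the inertia groups of points over $x$ are subgroups of $H$.
\end{proof}

\subsubsection{Semistable curves}
A \emph{semistable curve} $(C,E)$ over a scheme $\oY$ is a flat curve $C\to\oY$ with at worst nodal geometric fibers, together with a closed subscheme $E$ of its smooth locus that is \'etale over $\oY$. Near a node, $C$ is \'etale locally given by $uv=h$ with $h\in\cO_{\oY}$ \cite[Tag~0CBY]{Stacks}.

\begin{prop}\label{quotprop}
Let $(Y,V)$ be a regular pair, and let $\oY$ be the normalization of $Y$ in a $G$-torsor over $Y\setminus V$. Assume that $G$ acts tamely on $\oY$. Let $(C,E)$ be a projective semistable $\oY$-curve with a compatible $G$-action, smooth over the preimage of $Y\setminus V$. Then there is an equivariant projective modification $C'\to C$ such that $(C'/G,B'/G)$ is log smooth over $(Y,V)$, where $B'$ is the union of the preimages of $E$ and $V$.
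\end{prop}

\begin{proof}
By (L4), $\oY$ is log \'etale over $(Y,V)$. Let $B\subset C$ be the union of $E$ and the preimage of $V$. In an equation $uv=h$ the function $h$ is invertible off $V$, so it is a section of the log structure of $\oY$. It follows that $(C,B)$ is log smooth over $\oY$, and hence is a tame $G$-curve.

Let $C_1$ be the normalized blow up of the singular subscheme of $C\to\oY$, given at a node by the ideal $(u,v)$. This is locally a log blow up, so $C_1$ is a tame $G$-curve and its sheaf $\Omega$ is pulled back from $C$. By Lemmas~\ref{quotlem} and~\ref{torlem}, it suffices to check the hypothesis of Lemma~\ref{torlem} at each geometric point $x_1$ of $C_1$. Let $x$ be its image in $C$.

If $x\in E$, the residue trivializes $\Omega(x)$, so $\chi_{x_1}=1$. At any other smooth point, $\Omega(x)$ is spanned by the differential of a coordinate on the fiber. If $x$ is a node, then $\Omega(x)$ is spanned by $\dlog u=-\dlog v$, and elements of $G_x$ that preserve the two branches act trivially on it. So if $\chi_{x_1}\neq1$, some $g\in G_{x_1}$ interchanges the branches. Then $g$ has even order, and $2$ is invertible at $x_1$ by tameness. Moreover $g$ interchanges the points $0$ and $\infty$ of the exceptional line with coordinate $v/u$. As $g$ fixes $x_1$, the function $v/u$ is a unit there. Hence $d(v/u)=-2(v/u)\dlog u$ spans $\Omega(x_1)$.
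\end{proof}

\section{$\cP$-altered desingularization}\label{desingsec}

\subsection{Terminology}\label{termsec}

\subsubsection{Alterations}
A morphism is \emph{maximally dominating} if it sends generic points to generic points. It is an \emph{alteration} if it is also proper, surjective and generically finite. The \emph{degree} of an alteration over a generic point $\xi$ is $\sum_{\xi'\mapsto\xi}[k(\xi'):k(\xi)]$. We speak of a \emph{$\cP$-alteration} if all these degrees are $\cP$-numbers. An alteration is \emph{separable} if all $k(\xi')/k(\xi)$ are separable, and \emph{unsplit} if it is bijective on generic points. A $\cP$-alteration of an unsplit $\cP$-alteration of $X$ is a $\cP$-alteration of $X$.

A morphism is \emph{pseudo-projective} if it is a local isomorphism followed by a projective morphism. Given a maximally dominating $X\to Y$ and an alteration $Y'\to Y$, we write $X_{Y'}$ for the reduced closure in $X\times_YY'$ of the fibers over the generic points of $Y'$.

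\subsubsection{Universal resolvability}
A scheme $S$ is \emph{universally $\cP$-resolvable} if the following holds. For every alteration $Y\to S$ and every nowhere dense closed $Z\subset Y$, there is an unsplit projective $\cP$-alteration $b\colon Y'\to Y$ such that $(Y',b^{-1}(Z))$ is a regular pair. We add the word \emph{separably} if $b$ can be chosen separable. The property passes to irreducible components and to alterations of $S$.

\begin{rem}
Projectivity is part of the original definition in \cite[\S3.3]{X}. The wording of \cite[\S4.1]{Tem} omits it, but the proof there uses it to obtain projective alterations. The word ``unsplit'' says that integral schemes are resolved by integral schemes. Our proof invokes the hypothesis on $S$ only once, in Step~3 below. If either word is deleted from the definition, the same proof gives Theorem~\ref{mainth} with that word deleted from the assertions about the alterations in (i) and (ii).
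\end{rem}

\subsection{Resolution of relative curves}

\subsubsection{Stable modification}\label{stabsec}
We use the following form of semistable reduction \cite[Theorems~1.1 and~1.5, Corollary~1.6]{Stab}. Let $X$ be a flat curve of finite type over an integral scheme $Y$, and let $D\subset X$ be a closed subscheme, flat and quasi-finite over $Y$. Assume that the generic fiber of $X$ is smooth and that of $D$ is \'etale. Then there is a separable alteration $\oY\to Y$ over which $(X,D)$ has a stable modification. This is a semistable $\oY$-curve $(C,E)$ with a projective morphism to $(X,D)\times_Y\oY$ that is an isomorphism on generic fibers. Stable modifications pull back to further alterations of $\oY$. If $\oY$ is normal, the action of $\mathrm{Aut}_Y(\oY)$ lifts to $(C,E)$.

\begin{prop}\label{curveprop}
Let $Y$ be integral with generic point $\eta$ and $\cha(Y)\subseteq\cP$. Let $X\to Y$ be projective and maximally dominating, and let $Z\subset X$ be a reduced nowhere dense closed subscheme. Assume that $X$ is reduced, $X_\eta$ is smooth of dimension at most one, and $Z_\eta$ is \'etale. Then there are an integral, separable, projective $\cP$-alteration $Y_1\to Y$ and a closed subset $V_1\subsetneq Y_1$ with the following property.

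Let $Y'\to Y_1$ be an alteration, and let $(Y',V')$ be a regular pair such that $V'$ contains the preimage of $V_1$. Then $X_{Y'}$ has a projective modification $X'$ such that $(X',Z')$ is a regular pair, log smooth over $(Y',V')$, where $Z'$ is the union of the preimages of $Z$ and $V'$.

The last assertion of Theorem~\ref{distth} holds for this $Y_1$.
\end{prop}

\begin{proof}
Let $X^0$ and $X^1$ be the unions of the components of $X$ of relative dimension $0$ and $1$, and let $D\subset X^1$ be the closure of $Z_\eta$. We may blow up $Y$ and pass to proper transforms. By flattening \cite[5.2.2]{RG}, we may thus assume that $X^0$, $X^1$ and $D$ are flat over $Y$. Apply \S\ref{stabsec} to $(X^1,D)$. After flattening the resulting alteration as well, we can dominate it by $\oY=Y_L$, where $L/k(Y)$ is a Galois extension, with group $G$, that also splits $X^0_\eta$. We obtain a $G$-equivariant stable modification $(C,E)$ over $\oY$.

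Choose a closed $V\subsetneq Y$ such that over $Y\setminus V$ the following hold: $\oY\to Y$ is a $G$-torsor, $C\to\oY$ is smooth, the preimage of $Z$ in $C$ is $E$ as a set, and $Z$ misses $X^0$. Let $Y_1$ be given by Theorem~\ref{distth}, and let $V_1$ be the preimage of $V$.

Now let $(Y',V')$ be given. We may assume that $Y'$ is connected. The group $G$ acts tamely on $Y'_L$, which maps equivariantly to $\oY$. The normalization of $X^0_{Y'}$ is a disjoint union of quotients of $Y'_L$, so it is log \'etale over $(Y',V')$ by (L4). Next, apply Proposition~\ref{quotprop} to the pullback of $(C,E)$ to $Y'_L$. The resulting $C'$ has a $G$-invariant morphism to $X^1_{Y'}$, and this makes $C'/G$ a projective modification of $X^1_{Y'}$. In both cases the boundary is the union of the preimages of $Z$ and $V'$. It remains to apply (L3) to the disjoint union of these two log smooth pairs.
\end{proof}

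\subsection{The main theorem}

\begin{theor}[Temkin]\label{mainth}
Let $f\colon X\to S$ be a maximally dominating morphism of finite type of noetherian quasi-excellent schemes, and let $Z\subset X$ be closed and nowhere dense. Suppose that $S$ is universally $\cP$-resolvable and $\cha(S)\subseteq\cP$.

\begin{itemize}
\item[(i)] The scheme $X$ is universally $\cP$-resolvable.
\item[(ii)] There are projective $\cP$-alterations $a\colon S'\to S$ and $b\colon X'\to X$, regular pairs $(S',W')$ and $(X',Z')$, and a pseudo-projective log smooth morphism $f'\colon(X',Z')\to(S',W')$, such that $af'=fb$ and
\[
Z'=b^{-1}(Z)\cup f'^{-1}(W').
\]
The alteration $a$ is unsplit. So is $b$ if $X$ is irreducible and its generic fiber is geometrically irreducible.
\item[(iii)] If $S$ is the spectrum of a perfect field, then in {\rm(ii)} one can take $a$ to be an isomorphism and $b$ to be separable and unsplit. In particular, $X$ is then universally separably $\cP$-resolvable.
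\end{itemize}
\end{theor}

\begin{proof}
Steps 1--5 prove (ii) and (iii), and Step 6 proves (i).

\smallskip
Step 1. \emph{It suffices to treat the case where $S$ is integral and $X$ is reduced and projective over $S$, and to achieve $Z'\supseteq b^{-1}(Z)\cup f'^{-1}(W')$.}
Replace $S$ and $X$ by the disjoint unions of their reduced components, and work over one component of $S$. Blow up $Z$, so that it becomes the support of a Cartier divisor.

Next we apply Chow's construction to each component of $X$. Cover it by finitely many non-empty opens $U_i$ admitting dense open immersions into projective $S$-schemes $P_i$. Let $\widetilde X$ and $\oX$ be the closures of $\bigcap_iU_i$ in $X\times_S\prod_iP_i$ and in $\prod_iP_i$. Then $\widetilde X\to X$ is a projective modification, and $\widetilde X\to\oX$ is an open immersion on the preimage of each $U_i$. So we may assume that there is a birational local isomorphism $X\to\oX$, with $\oX$ projective over $S$.

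Solve the weakened problem for $\oX$ and the closure of the image of $Z$, and pull the solution back to $X$. The set $b^{-1}(Z)\cup f'^{-1}(W')$ is the support of a Cartier divisor contained in $Z'$, so it is a union of components of $Z'$. Lemma~\ref{droplem} lets us discard the other components.

From now on we solve the weakened projective problem, by induction on $d=\dim X_\eta$. Here $\eta=\Spec k$ is the generic point of $S$. The morphism $f'$ will be projective.

\smallskip
Step 2. \emph{We may assume that $X$ is normal, $X_\eta$ is geometrically normal, and $Z_\eta$, with its reduced structure, is geometrically reduced.}
Over the perfect closure of $k$ this is achieved by reduction and normalization, and the result descends to a finite purely inseparable extension $k_1/k$. Normalize $S$ in $k_1$ and replace $X$ by the normalization of its proper transform. These are unsplit finite $\cP$-alterations, and they are birational if $k$ is perfect.

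Suppose that we are in case (iii). A regular pair of finite type over a perfect field is log smooth over it, so it suffices to construct $b$ and $Z'$. For this we may treat the components of $X$ separately, each over its own field of constants. Thus in case (iii) we assume that $X$ is geometrically integral, and we need only prove (ii) with $b$ separable. We may then also replace $k$ by any $\cP$-extension, since this gives a separable unsplit $\cP$-alteration of $X$. Note that if $k$ is finite, we are in case (iii).

\smallskip
Step 3. \emph{The case $d\le1$.}
Now $X_\eta$ is smooth and $Z_\eta$ is \'etale. Apply Proposition~\ref{curveprop} with $Y=S$ to get $(Y_1,V_1)$. The hypothesis on $S$ gives an unsplit projective $\cP$-alteration $S'\to Y_1$ such that $S'$ and the preimage $W'$ of $V_1$ form a regular pair. The proposition then provides $(X',Z')$. Since $X'$ is birational to $X_{S'}$ and $X_\eta$ is smooth, $b$ has the same degree as $a$. It is unsplit if $X_\eta$ is geometrically irreducible, and it is separable if $k$ is perfect.

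\smallskip
Step 4. \emph{A fibration by curves.}
Let $d\ge2$. Write $X=X^+\sqcup X^-$, where $X^+$ is the union of the components of relative dimension $d$. Embed $X^+_\eta$ in a projective space over $k$. For linear forms $s_0,\dots,s_{d-1}$ put
\[
\Gamma=X^+_\eta\cap\{s_1=\dots=s_{d-1}=0\},\qquad \Gamma_0=\Gamma\cap\{s_0=0\}.
\]
The singular locus of $X^+_\eta$ has codimension at least two. So by Bertini's theorems \cite[Th\'eor\`eme~6.3]{Jou}, the following hold for all forms in a dense open set.
\begin{itemize}
\item $\Gamma$ is a smooth curve in the smooth locus of $X^+_\eta$, and it is geometrically irreducible if $X^+_\eta$ is.
\item $\Gamma_0$ and $\Gamma\cap Z_\eta$ are disjoint and \'etale over $k$.
\end{itemize}
If $k$ is infinite, this open set has a $k$-point. If $k$ is finite of characteristic $p\in\cP$, it has a point in an extension of $p$-power degree, because the union of these extensions is an infinite field. By Step 2 we may pass to that extension.

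Put $Y=\bP^{d-1}_S$, and replace $X^+$ by the closure of the graph of the rational map $(s_0:\dots:s_{d-1})$ to $Y$. Over $\eta$ this is the blow up of $\Gamma_0$, which misses $Z$. The fiber over $(1:0:\dots:0)\in Y_\eta$ is $\Gamma$. Along this fiber $X^+\to Y$ is smooth and $Z\cap X^+\to Y$ is unramified. By properness, the generic fiber of $X^+\to Y$ is a smooth curve, geometrically connected if $\Gamma$ is, and the generic fiber of $Z\cap X^+\to Y$ is \'etale.

\smallskip
Step 5. \emph{The induction.}
Apply Proposition~\ref{curveprop} to $X^+\to Y$ to get $(Y_1,V_1)$. If $X_\eta$ is geometrically irreducible, use the last assertion of the proposition to ensure that $(Y_1)_\eta$ is geometrically irreducible too.

The $S$-scheme $Y_1\sqcup X^-$ is projective of relative dimension less than $d$. Apply the induction hypothesis to it and to the closed subset $V_1\sqcup(Z\cap X^-)$. We get $(S',W')$ and regular pairs $(Y',V')$ and $(X'^-,Z'^-)$, log smooth over $(S',W')$, which alter $Y_1$ and $X^-$. The proposition now provides a regular pair $(X'^+,Z'^+)$ that is log smooth over $(Y',V')$, and hence over $(S',W')$. Take $X'=X'^+\sqcup X'^-$ and $Z'=Z'^+\sqcup Z'^-$.

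The scheme $X'^+$ is birational to $X^+_{Y'}$. So its degree over $X^+$ equals the degree of $Y'\to Y$, which is a $\cP$-number. If $X_\eta$ is geometrically irreducible, then $Y'$ is integral by induction and the generic fiber of $X^+\to Y$ is geometrically irreducible, so $X'$ is integral. In case (iii), both $Y'\to Y_1$ and $Y_1\to Y$ are separable, and hence so is $b$.

\smallskip
Step 6. \emph{Proof of {\rm(i)}.}
An alteration of $X$ is again maximally dominating and of finite type over $S$, so it suffices to resolve $(X,Z)$ itself. We may assume that $X$ and $S$ are integral, that $Z$ is the support of a Cartier divisor, and that $X$ is normal. Then $f$ factors through the normalization $S_0$ of $S$ in the algebraic closure of $k(S)$ in $k(X)$. The scheme $S_0$ is universally $\cP$-resolvable, and the generic fiber of $X\to S_0$ is geometrically irreducible. Hence (ii) gives an unsplit projective $\cP$-alteration $b$ with regular source. The set $b^{-1}(Z)$ is a union of components of $Z'$, so it is an snc divisor. The last assertion of (iii) follows by applying the first one to the alterations of $X$.
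\end{proof}

\subsection{A limit to irreducibility}
This subsection is not part of the proof. It shows that in (ii) one cannot always take $X'$ integral when $X$ is integral. This is why degrees are summed over components in \S\ref{termsec}.

\subsubsection{The example}
Let $\cP=\{3\}$ and $\Pi=A_5\times\{\pm1\}$. Neither $A_5$ nor $\Pi$ has a proper subgroup of $3$-power index. The augmentation ideal of $\mathbf F_3[A_5]$ has non-zero $H^1$, so some simple $\mathbf F_3[A_5]$-module $M$ does too. Let $-1\in\Pi$ act on $M$ by $-1$. A non-trivial cocycle gives a subgroup $A\cong A_5$ of $M\rtimes\Pi$ whose affine action on $M$ has no fixed point. Hence $A$ has no orbit of $3$-power size on $M$.

Choose a $\Pi$-Galois extension $l/k$ in characteristic $3$ such that $k$ has no non-trivial $\cP$-extension. To find one, start with any $\Pi$-extension and pass to a maximal union of $\cP$-extensions of its ground field. Embed the dual module $M^\vee$ equivariantly in $l$, using the normal basis theorem. Adjoin to $l((t))$ the roots of $x^3-x=\lambda/t$ for $\lambda\in M^\vee$. This gives a Galois extension of $k((t))$ with group $M\rtimes\Pi$ and inertia group $M$. Let $F$ be the fixed field of $A$, let $S=\Spec k[[t]]$, and let $X$ be the normalization of $S$ in $F$.

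\subsubsection{Verification}
Suppose that (ii) holds with $X'$ integral. Let $K'\subseteq F'$ be the function fields of $S'$ and $X'$. By log smoothness, $F'/K'$ is tamely ramified. Let $U$ and $U'\subseteq U\cap A$ be the images of the absolute Galois groups of $K'$ and $F'$ in $M\rtimes\Pi$. Since $U$ has $3$-power index, it maps onto $\Pi$, and $U\cap M$ is $0$ or $M$.

The inertia group of $K'$ maps into the $3$-group $M$, so it has the same image as the wild inertia group. That image lies in $A\cap M=0$. Thus $U$ is a Galois group over the residue field of $K'$, which is $k$. Hence $U$ has no subgroup of index $|M|$, and so $U\cap M=0$ and $U\cong\Pi$. The central involution of $U$ has a unique fixed point in $M$, which is therefore fixed by $U$ and by $U'$. It follows that $[A:U']$ is not a power of $3$. But this index divides $[F':F]$, a contradiction.

\end{document}
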